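# Simultaneous computation and communication over the Gaussian MAC: the capacity region within a constant, and exactly in two regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frey, Bjelaković, Gastpar and Zhu gave inner and outer bounds for a Gaussian multiple-access channel shared by digital users and by sensors whose sum must be estimated. We show that both bounds can be arbitrarily far from the capacity region. We determine that region within 28 bits per user, uniformly in the numbers of transmitters, the power and peak constraints, and the computation rate. We also determine it exactly in two regimes. Below an explicit computation rate, computation costs the digital users nothing. As the number $K$ of sensors grows, with no digital peak constraints, uncoded computation becomes optimal, with sum-rate gap $\Theta(1/\log K)$.

## 1. Model and previous results

Logarithms are binary, $x^+=\max(x,0)$, and $C(x)=\frac12\log(1+x)$. We use the model of [1], with unit noise variance.

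Sensor $k\in[K]$ holds $s_k\in[-1,1]^L$ and sends $x_k(s_k)\in[-A,A]^n$. Digital user $j\in[d]$ holds an independent uniform message $M_j$ of rate $R_j$. It sends $D_j$ with $\|D_j\|_2^2\le nP_j$ and $\|D_j\|_\infty\le B_j\le\infty$. We may assume $0<P_j\le B_j^2$. Encoders are deterministic and Borel. The receiver sees
$$Y=\sum_kx_k(s_k)+\sum_jD_j+N,\qquad N\sim\mathcal N(0,I_n).$$

Fix $\beta\in(0,1)$ and $V>0$. A vector $R$ is *achievable* if, for all large $n$, there are codes with $L\ge\beta n$ such that:

- the message error probability tends to zero uniformly in the sensor data;
- for all sensor data, each coordinate of $\sum_ks_k$ is estimated with mean squared error (MSE) at most $V$.

Let $\mathcal H=\mathcal H_{\beta,V}$ be the closure of the achievable set. Our converses need the MSE condition only on average over the messages. Our schemes meet it for every message tuple, except in Proposition 4(b).

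For $J\subseteq[d]$, write $R_J,P_J,D_J$ for sums over $J$, and put $c_J=C(P_J)$. Let $\bar{\mathcal C}(P,B)$ be the capacity region without sensors, and let $\mathcal C(P)=\bar{\mathcal C}(P,\infty)$. Let $r$ be the largest integer strictly below $1/\beta$, and put $V_0=1/(rA^2)$.

The main theorem of [1] concerns $V=V_0$. Its bounds are
$$(1-\beta)\,\bar{\mathcal C}\Big(\frac P{1-\beta},\frac B{2+\sqrt2}\Big)\subseteq\mathcal H,\tag{1}$$
$$R\in\mathcal H\ \Longrightarrow\ R_J\le\min_{0\le k\le K}\Big\{C(P_J+k^2A^2)-\Big(\frac\beta2\log\frac{2k^2}{\pi eV}\Big)^+\Big\}.\tag{2}$$
The theorem in [1] has prefactor $1-1/r$ in (1). The better prefactor shown here follows from its Lemma 4.

To my knowledge, these remain the best bounds for this model. Work on coded computation [2–5] and recent work on over-the-air computation [6–8] treats different problems.

## 2. New results

Put $\lambda=\log K$ and $T=(\log KA)^+$. A *profile* is a nondecreasing right-continuous function $\phi:[0,\infty)\to[0,1]$. Its *gain* and *cost* are
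$$g(\phi)=\int_0^T\phi\big((u-\lambda)^+\big)\,du,\qquad \Phi(c)=\int_0^{\min(c,T)}\phi(u)\,du.$$
Informally, $\phi(u)$ is the fraction of dimensions in which the sensors occupy the signal level $u$ bits above the noise. Define
$$\mathcal G=\bigcup_{\phi:\ g(\phi)\ge\beta T}\{R\ge0:\ R_J\le c_J-\Phi(c_J)\text{ for all }J\}.$$

**Theorem 1 (constant gap).** For all $K,d,A,P,B,\beta$ and all $V\in[V_0,1/A^2]$,
$$R\in\mathcal H\Rightarrow(R-16)^+\in\mathcal G,\qquad R\in\mathcal G\Rightarrow(R-12)^+\in\mathcal H,$$
where the operations are coordinatewise.

**Corollary.** Let $d=1$, $T>0$, $c=C(P_1)$ and $b=(\log A-c)^+$. For these $V$, the capacity is within 16 bits of
$$c-\min(c,T)\,\frac{(\beta T-b)^+}{T-b}.$$

For example, take $\beta=2/5$, $V=V_0$, $B_1=\infty$ and $A=K=P_1\to\infty$. The capacity is $0.8c+O(1)$, whereas (1) gives $0.6c+O(1)$ and (2) gives $c$.

**Theorem 2 (computation can be free).** Let $\varrho=1+\sum_j\sqrt{P_j}$ and $V>0$. If
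$$\beta\log\Big(K+\frac{K^2}{\sqrt V}\Big)<\rho^*:=\max_{t\in\mathbb N}\frac1t\log\frac{A\sqrt t}{9\varrho},$$
then $\mathcal H=\bar{\mathcal C}(P,B)$.

Always $\rho^*>0$. At $V=V_0$, the condition therefore holds for all small $\beta$. It also holds for any fixed $\beta<1$ once $A$ is large.

**Theorem 3 (many sensors).**

(a) Let $K\ge2$, $V>0$, $J\ne\emptyset$ and $t=P_J/(1-\beta)$. Every $R\in\mathcal H$ satisfies
$$R_J\le\Big(1-\beta+\frac{E}{\ln K}\Big)C(t),$$
where $E=1+\frac12\ln(1+t)+|\ln t|+\ln(1+A^2)+(\ln\frac{\pi eV}2)^+$.

(b) Fix $V\ge V_0$ and let all $B_j=\infty$. As $K\to\infty$, $\mathcal H$ converges to $(1-\beta)\,\mathcal C(P/(1-\beta))$. The sum capacity exceeds its limit by $\Theta(1/\log K)$.

Finally, we improve the amplitude penalty in (1) at every signal-to-noise ratio.

**Proposition 4.** For $V\ge V_0$:

(a) $(1-\beta)\,\bar{\mathcal C}(P/(1-\beta),B/2)\subseteq\mathcal H$.

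(b) If the MSE is averaged over messages, $(1-\beta)\,\bar{\mathcal C}(P,B)\subseteq\mathcal H\subseteq\bar{\mathcal C}(P,B)$.

The constants in Theorem 1 are not optimized and are uninformative at low signal-to-noise ratio. We do not determine the exact region in general.

Several ingredients have precedents. The picture of signal levels comes from [9]. Decoding and cancelling lattice sums comes from [2,4], digit packing from [3], and sending a quantization residual uncoded from [10]. Studying sums through entropy across scales is in the spirit of [11].

## 3. Tools

Write $|E|$ for volume or cardinality, as appropriate. We use these published results.

- **Brunn–Minkowski** [12]. For compact $E_1,\dots,E_m\subset\mathbb R^n$ of positive volume, $\log|\sum E_k|\ge n\log m+\frac1m\sum\log|E_k|$.
- **Entropy power inequalities.** For independent vectors, $h(m^{-1/2}\sum_{k=1}^mW_k)\ge\frac1m\sum h(W_k)$ [12]. If $W$ has i.i.d. coordinates and $O$ has $a$ orthonormal rows, then $h(OW)\ge a\,h(W_1)$ [13].
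- **I-MMSE** [14]. For standard Gaussian $Z$ and $U=\sqrt\gamma X+Z$, in nats, $\frac d{d\gamma}I(X;U)=\frac12\mathbb E\|X-\mathbb E[X|U]\|^2$.
- **Siegel's theorem** [15]. For $n\ge2$ and $v>0$, there is a random lattice $\Lambda\subset\mathbb R^n$ of covolume $v$ with $\mathbb E\sum_{z\in\Lambda\setminus0}f(z)=v^{-1}\int f$ for all measurable $f\ge0$.
- **Cube slicing** [16]. If the $U_j$ are independent and uniform on $[-\frac12,\frac12]$, the density of $\sum a_jU_j$ is at most $\sqrt2/\|a\|_2$.

We also use three elementary facts. First, by averaging, a lattice of covolume $v$ has a translate with at least $|E|/v$ points in a given cube $E$.

Second, let random sensor data and side information $U$ be jointly independent of $(M,N)$. Fano's inequality gives
$$nR_J\le I(M_J;Y\mid M_{J^c},U)+o(n),\tag{3}$$
uniformly in their distribution. In particular, $R_J\le c_J$.

Third, *mixing* a profile means replacing $\phi$ by $\phi+\theta(1-\phi)$, with $\theta\in[0,1]$. This raises the gain by $\theta(T-g(\phi))$. It raises each cost by at most the same amount, because $\phi(u)\ge\phi((u-\lambda)^+)$.

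## 4. Theorem 1: the converse

Accurate computation forces the sensor codebooks to have many points at scales down to about $1/K$. Adding $m$ codebooks magnifies these scales by $m$. We use groups of different sizes to move them to where they interfere with the digital users.

Let $R$ be achievable. We will find a profile with $g(\phi)\ge\beta T$ and
$$R_J\le c_J-\Phi(c_J)+15.9\quad\text{for all }J.\tag{4}$$
Since $\Phi(c)\le c$, this proves the first implication of Theorem 1. The slack $0.1$ covers the closure. If $\beta T\le15$, take $\phi\equiv\beta$. So assume $\beta T>15$.

Put $\kappa=\log6$, $\lambda_0=\lfloor(\log(K/3))^+\rfloor$ and $T_0=\lambda_0+\lfloor\log A\rfloor+2$. Then
$$\lambda-\kappa<\lambda_0\le\lambda,\qquad T_0>T-\log3,\qquad T_0-\lambda_0\le T-\lambda+2.\tag{5}$$
Let $S_k$ be uniform on $[-1,1]^L$ and define
$$W_{k,i}=\big\lfloor2^{\lambda_0-i}(x_k(S_k)+A\mathbf 1)\big\rfloor .$$
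This identifies the *level-$i$ cell*, a cube of side $2^{i-\lambda_0}$, that contains the codeword. Note that $W_{k,T_0}=0$. Set
$$\delta_i=\frac1{nK}\sum_kH(W_{k,i}\mid W_{k,i+1})\in[0,1],\qquad F(x)=\sum_{0\le i<x}\delta_i .$$
Pass to a subsequence of block lengths on which $\delta_0,\dots,\delta_{T_0-1}$ converge. The lemma statements refer to the limits.

**Lemma 5.** $F(T_0)\ge\beta T-2.71$.

*Proof.* Some value of $W_{k,0}$ has probability at least $2^{-H(W_{k,0})}$. Its preimage contains a compact set $E_k$ of volume at least $2^{L-1-H(W_{k,0})}$. By Brunn–Minkowski,
$$\log\Big|\sum E_k\Big|\ge L\log(2K)-1-nF(T_0).$$
Draw $S$ uniformly from $\sum E_k$. Give the sensors the lexicographically first decomposition $S=\sum s_k$ with $s_k\in E_k$. Their total signal $X$ lies in a fixed cube of side $K2^{-\lambda_0}<6$, so each coordinate has variance at most 9. Hence
$$\log\Big|\sum E_k\Big|-\frac L2\log(2\pi eV)\le I(S;\hat S)\le I(X;X+N)\le\frac n2\log10.$$
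With $V\le1/A^2$ and $L\ge\beta n$, the limit gives $F(T_0)\ge\beta(T-1.048)-1.661$. ∎

Let $\Sigma$ be the set of all possible total sensor signals.

**Lemma 6.** Let $p\le c_J$. Suppose $Z\subseteq\Sigma$ is 2-separated and has diameter at most $2^{p+1}$, both in $\ell_\infty$. Then $nR_J+\log|Z|\le n(c_J+1.76)+o(n)$.

*Proof.* Make the total sensor signal $X$ uniform on $Z$. Then
$$I(M_J;Y|M_{J^c})+I(X;X+N)=I(M_J,X;Y|M_{J^c})\le nC(P_J+4^p)\le n(c_J+\tfrac12).$$
Let $U$ be independent and uniform on $(-1,1)^n$. The cubes $z+(-1,1)^n$, $z\in Z$, are disjoint, so
$$H(X|X+N)+n=h(X+U|X+N)\le h(U-N)\le\tfrac n2\log(8\pi e/3)<2.26n.$$
Thus $I(X;X+N)\ge\log|Z|-1.26n$. Now apply (3). ∎

A *schedule* of length $p$ is a list $i_0,\dots,i_{p-1}$ in $\{0,\dots,T_0-1\}$ whose *offsets* $i_u-u$ lie in $[0,\lambda_0]$. A *run* is a maximal interval of constant offset. We require the runs after the first to have distinct offsets. The *mass* of a schedule is $\sum_u\delta_{i_u}$. Its *value* is its mass minus $\kappa$ times the number of runs.

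**Lemma 7.** A schedule of length $p\le c_J$ has value at most $c_J-R_J+1.76$.

*Proof.* Assign a group of $2^{\lambda_0-t}$ sensors to each run of offset $t$. If $\lambda_0\ge1$, the sizes total less than $3\cdot2^{\lambda_0}\le K$. If $\lambda_0=0$, there is at most one run. So the groups can be disjoint.

Consider a run $[u,u')$ of offset $t$, with group size $m$. For $k$ in its group, put $h_k=H(W_{k,u+t}|W_{k,u'+t})$, and let $\bar h$ be the group average. Some level-$(u'+t)$ cell contains at least $2^{h_k}$ level-$(u+t)$ cells that meet the range of $x_k$. These small cells have side $2^u/m$. Let $E_k$ be the union of their closures, and let $Z_k$ consist of one codeword from each.

Brunn–Minkowski gives $|\sum E_k|\ge2^{un+\bar h}$. Every point of $\sum E_k$ is within $\ell_\infty$-distance $2^u$ of $\sum Z_k$. Take a maximal $2^{u+1}$-separated subset $Z'$ of $\sum Z_k$. The cubes of side $6\cdot2^u$ centred on $Z'$ cover $\sum E_k$. Hence
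$$\log|Z'|\ge\bar h-n\kappa,\qquad\operatorname{diam}Z'\le2^{u'}.$$

Now add the sets $Z'$ of all runs, together with fixed signals from the unused sensors. Consider two different choices of summands, and let $[u,u')$ be the last run in which they differ. That run contributes distance at least $2^{u+1}$. Earlier runs contribute at most $2+4+\dots+2^u=2^{u+1}-2$. So all the sums are distinct and 2-separated. They form a subset of $\Sigma$ of diameter at most $2^{p+1}$.

If the disjoint groups are chosen uniformly at random, the expected total of the $\bar h$ is $n\sum_u\delta_{i_u}$. Choose groups that attain at least this, and apply Lemma 6. ∎

**Lemma 8.** There is a profile $\phi$ such that

- $\int_{-\lambda_0}^{T_0-\lambda_0}\phi(u^+)\,du\ge F(T_0)-\kappa$;
- for each integer $0\le p\le T_0$, some schedule of length $p$ has value at least $\int_0^p\phi-2\kappa$.

*Proof.* Let $\mathcal D$ consist of 0 and the integers in $[\min(\lambda_0,T_0),T_0]$. Let $G$ be the greatest convex function on $[0,T_0]$ that is at most $\min\{F,\,F(T_0)-\kappa\}$ on $\mathcal D$. Extend its last segment linearly to the right.

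The function $G$ is piecewise linear, with slopes in $[0,1]$, $G(0)=0$ and $G(T_0)=F(T_0)-\kappa$. Let $0=z_0<\dots<z_m=T_0$ be its vertices and $\alpha$ its first slope. By the choice of $\mathcal D$, $G(\lambda_0)=\alpha\lambda_0$.

Let $\phi(u)$ be the right derivative of $G$ at $u+\lambda_0$. The first claim follows from convexity. For the second, put $y=p+\lambda_0$, so that $\int_0^p\phi=G(y)-\alpha\lambda_0$.

We use the following list. Let $0<z\in\mathcal D$, and let $p'$ be an integer with $(z-\lambda_0)^+\le p'\le z$. By averaging, some cyclic interval of length $p'$ in $\{0,\dots,z-1\}$ has mass at least $p'F(z)/z\ge\alpha p'$. List it in increasing order and call it the $(z,p')$-*window*. Its offsets lie in $[0,z-p']$. It has at most two runs, and if there are two, the second has offset $z-p'$.

*Case 1: $m=1$ or $y\le z_1$.* Here $\int_0^p\phi=\alpha p$. Use the $(\min(y,T_0),p)$-window.

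*Case 2: $m\ge2$ and $y>z_1$.* Let $j\ge0$ be the least integer with $y':=y-j(T_0-z_{m-1})\le T_0$. Then $y'>z_1$, and $y'>z_{m-1}$ if $j\ge1$. Concatenate:

1. the $(z_1,z_1-\lambda_0)$-window;
2. the list $z_1,\dots,y'-1$;
3. $j$ copies of the list $z_{m-1},\dots,T_0-1$.

The length is $p$. Part 2 has offset $\lambda_0$. Each copy in part 3 strictly lowers the offset, and the last copy has offset $T_0-p\ge0$. So this is a schedule with at most $j+2$ runs.

The last slope of $G$ is positive. Thus $G(z_i)<F(T_0)-\kappa$ for $i<m$, which forces $F(z_i)=G(z_i)$. The mass is therefore at least
$$\alpha(z_1-\lambda_0)+G(y')-G(z_1)+j\big(G(T_0)+\kappa-G(z_{m-1})\big)=G(y)-\alpha\lambda_0+j\kappa.$$
Subtracting $(j+2)\kappa$ proves the claim. ∎

To prove (4), take this profile and $p=\min(\lfloor c_J\rfloor,T_0)$. By (5), $p\ge\min(c_J,T)-\log3$. Lemmas 7 and 8 give
$$R_J\le c_J-\Phi(c_J)+1.76+2\kappa+\log3\le c_J-\Phi(c_J)+8.52.$$
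By (5) and Lemmas 5 and 8, $g(\phi)\ge F(T_0)-\kappa-2\ge\beta T-7.3$. If necessary, mix until the gain reaches $\beta T$. This adds at most $7.3$ to each cost and proves (4). ∎

## 5. Theorem 1: achievability

### 5.1 A linear packing lemma

We must spread source values over integer coordinates of unequal sizes. The reconstruction must be linear, so that it commutes with summation over the sensors and needs no guard digits.

**Lemma 9.** Let $q_1,\dots,q_m\in[2,Q/2]$ satisfy $\prod q_i>Q^h$. There are an $h\times m$ matrix $\Omega$, with absolute row sums at most $7/2$, and $h$ *pivot* indices, with the following property. Given $s\in[-1,1]^h$ and values $u_i\in[-1,1]$ at the non-pivots, there is $y\in\prod_i\frac1{4q_i}\mathbb Z$ with
$$\|\Omega y-s\|_\infty\le\frac1{4Q},\qquad\|y\|_\infty\le7,\qquad|y_i-u_i|\le\frac14\ \text{ at non-pivots}.$$

*Proof.* Let $G_i=q_1\cdots q_i$. For $0\le\ell\le h$, let $i_\ell$ be the first index with $G_i>Q^\ell$. These indices strictly increase. The pivots are $i_0=1,\dots,i_{h-1}$. Row $\ell\in\{0,\dots,h-1\}$ has nonzero entries
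$$\Omega_{\ell i}=\begin{cases}1,&i=i_\ell,\\ Q^\ell/G_{i-1},&i_\ell<i<i_{\ell+1},\\ q_i/Q,&i=i_{\ell+1}.\end{cases}$$
The middle entries sum to at most 2, and the last is at most $1/2$. Solve $\Omega u=s$ for the pivot values by backward substitution. Since $|u_{i_\ell}|\le3+\frac12|u_{i_{\ell+1}}|$, we get $\|u\|_\infty\le6$.

Put $\eta=1/4$. We choose $e_i\in(\eta/q_i)\mathbb Z-u_i$ with $|e_i|\le\eta$, in increasing order of $i$, and set $y=u+e$. We use this rounding fact: if $|x|\le\epsilon$ and $0<\Delta\le\epsilon$, every coset of $\Delta\mathbb Z$ has a point in $[-\epsilon,\epsilon]$ within $\Delta$ of $x$.

We maintain the invariant
$$\Big|\sum_{i'\le i}\Omega_{\ell i'}e_{i'}\Big|\le\eta Q^\ell/G_i\qquad(i_\ell\le i<i_{\ell+1}).$$
Start with $|e_1|\le\eta/q_1$. At an index $i\in(i_\ell,i_{\ell+1}]$, let $x$ be the real value of $e_i$ that would cancel the partial sum of row $\ell$.

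- If $i<i_{\ell+1}$, then $|x|\le\eta$. Round with $\epsilon=\eta$. The new partial sum has modulus at most $\Omega_{\ell i}\eta/q_i=\eta Q^\ell/G_i$.
- If $i=i_{\ell+1}$, then $|x|\le\epsilon:=\eta Q^{\ell+1}/G_i$, and $\eta/q_i\le\epsilon<\eta$. Rounding completes row $\ell$ with error at most $\eta/Q$. The bound $|e_i|\le\epsilon$ starts the invariant for the next row.

Round any remaining coordinates to their nearest grid points. ∎

### 5.2 Preparing the profile

Let $R\in\mathcal G$, with profile $\phi$. If $\phi(0)>\beta$, replace $\phi$ by the constant $\beta$, which only lowers costs.

Put $l_0=\log(19\sqrt r)$ and lower $\phi$ to $\phi(0)$ on $[0,l_0)$. All costs at $c\ge l_0$ fall by the same amount $a$, and the gain falls by at most $a$. Next, mix with the least $\theta$ for which the resulting profile $\phi^*$ satisfies
$$\alpha:=\phi^*(0)=\beta\qquad\text{or}\qquad g(\phi^*)\ge\beta T+6.$$
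Mixing adds at most $a+6$ to the gain, and $\alpha\le\beta$. The new cost satisfies
$$\Phi^*(c)\le\Phi(c)+6\quad\text{for all }c.\tag{6}$$
For $c\ge l_0$ this follows from the mixing bound. For $c<l_0$ it follows from $\Phi^*(c)\le\beta l_0\le l_0/r<6$.

View $\phi^*$ as the distribution function of a threshold $\Theta\in\{0\}\cup[l_0,\infty]$. Then
$$\Phi^*(c)=\mathbb E(\min(c,T)-\Theta)^+,\qquad g(\phi^*)=\alpha T+\mathbb E\big[(\log A-\Theta)^+;\,\Theta>0\big].$$

Let $L=\lceil\beta n\rceil$ and $L_a=\lceil\alpha n\rceil$. Give $L_a$ channel coordinates the threshold $\Theta_i=0$, and call them *references*. Give the others equally spaced quantiles of $\Theta$ conditioned on $\Theta>0$. Empirical averages of bounded monotone functions then converge to their expectations.

If $\alpha<\beta$, call $i$ a *lattice coordinate* when $0<\Theta_i\le\log(A/56)$. For such $i$, put
$$\Delta_i=2^{\Theta_i},\qquad q_i=\frac A{28\Delta_i}\ge2.$$
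If $\alpha=\beta$, use no lattice coordinates. All remaining coordinates are *silent*.

When $\alpha<\beta$,
$$\lim\frac1n\sum\log q_i\ge g(\phi^*)-\alpha T-\log56\ge(\beta-\alpha)T+0.19.$$
In particular $A>1$, so $T=\log KA$. Put $Q=KA\sqrt r/2\ge2\max q_i$. Since $(\frac12\log r-1)/r<0.07$,
$$(\beta-\alpha)\log Q\le(\beta-\alpha)T+0.07.$$
Thus Lemma 9 applies to the lattice coordinates, with $h=L-L_a$, for large $n$.

### 5.3 The sensor code

For large $n$, we have $rL\le n$. We can therefore form $L_a$ disjoint *blocks* of $r$ coordinates, each containing exactly one reference and no pivot. Assign one source coordinate to each block. In each block that contains a lattice coordinate, designate one such coordinate as its *helper*.

Each sensor encodes as follows.

1. It applies Lemma 9 to its $L-L_a$ unassigned source values. At a helper it prescribes $u_i=s$, where $s$ is the source value assigned to that block. At other non-pivots it prescribes 0.
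2. It places $Ay_i/7\in\Delta_i\mathbb Z$ on each lattice coordinate, and 0 elsewhere.
3. To every coordinate of a block it adds $As$ if there is no helper, and $2A(s-y_i)$ if the helper is $i$.

In a block with a helper, the amplitude is at most $5A/28+A/2<A$. Elsewhere it is clearly at most $A$.

For $v\in\mathbb R^n$, obtain $\tilde v$ by subtracting, in each block, the reference coordinate from the other coordinates. The total sensor signal $X$ satisfies $\tilde X\in\Gamma=\prod\Gamma_i$, where
$$\Gamma_i=\begin{cases}[-KA,KA]&\text{at references},\\ \Delta_i\mathbb Z\cap[-KA,KA]&\text{at lattice coordinates},\\ \{0\}&\text{at silent coordinates}.\end{cases}$$

Suppose for now that the receiver knows $X+N$. At each lattice coordinate, it rounds $\tilde X_i+\tilde N_i$ to $\Delta_i\mathbb Z$. The error $\xi_i$ satisfies $|\xi_i|\le2|\tilde N_i|\,\mathbf 1\{|\tilde N_i|\ge\Delta_i/2\}$. Since $\tilde N_i$ has variance at most 2 and $\Delta_i\ge19\sqrt r$,
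$$\mathbb E\xi_i^2\le4e^{-\Delta_i^2/32}\,\mathbb E\big[\tilde N_i^2e^{\tilde N_i^2/8}\big]\le23e^{-361r/32}\le\frac1{2500r}.$$
So the sum of the sensors' values $y_i$ is estimated with root MSE at most $0.14\sqrt{V_0}$. There are three kinds of source coordinate, and we use Minkowski's inequality for the first two.

- *Unassigned coordinates.* Apply $\Omega$ to these estimates. The root MSE is at most $K/(4Q)+3.5\cdot0.14\sqrt{V_0}=0.99\sqrt{V_0}$.
- *Blocks with a helper.* Subtract the estimated lattice signals, average over the block, divide by $2A$, and add the helper's estimate. The root MSE is at most $(0.5+0.01+0.14)\sqrt{V_0}$.
- *Blocks without a helper.* Average and divide by $A$. The error is $\zeta\sim\mathcal N(0,V_0)$.

Clip all estimates to $[-K,K]$. Since $\mathbb E\min(\zeta^2,4K^2)<V_0$, every MSE is now below $V_0$ by a margin independent of $n$ and of the data.

The actual receiver subtracts the decoded digital codewords. A decoding error of probability $\varepsilon_n$ adds at most $4K^2\varepsilon_n$ to the MSE. It remains to make $\varepsilon_n\to0$, uniformly in data and messages.

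### 5.4 The digital code

Let $R'=(R-12)^+$. Users with $R'_j=0$ send zero. For the others, take independent Siegel lattices $\Lambda_j$ of covolume $(2\sqrt{P_j})^n2^{-nR'_j}$. Some translate of $\Lambda_j$ has at least $2^{nR'_j}$ points in $[-\sqrt{P_j},\sqrt{P_j}]^n$. These points form the codebook and meet both input constraints.

The decoder seeks codewords whose sum $D$ satisfies $\operatorname{dist}(\tilde Y-\tilde D,\Gamma)^2\le2n$, in Euclidean distance. We have $\mathbb E\|\tilde N\|^2=n+(r-1)L_a$ and $(r-1)\beta<1$. By the law of large numbers, the true tuple passes with probability tending to one.

If two tuples pass, there are a nonempty set $J$ of active users and nonzero vectors $z_j\in\Lambda_j\cap[-2\sqrt{P_j},2\sqrt{P_j}]^n$, $j\in J$, with
$$\operatorname{dist}\Big(\sum_{j\in J}\tilde z_j,\ \Gamma-\Gamma\Big)^2\le8n.\tag{7}$$
By Siegel's theorem, the expected number of such tuples is $2^{n(R'_J+|J|)}p_J$. Here $p_J$ is the probability of (7) when the $z_j$ are independent and uniform on their cubes.

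Write $c=c_J$, and note that $c\ge12$. For uniform $z_j$, the coordinates $U_i$ of $\sum z_j$ are i.i.d. Their density is log-concave. By cube slicing, it is at most $(8P_J)^{-1/2}\le2^{-c-1}$. Put
$$\psi_i(x)=\exp\big(-\operatorname{dist}(x,\Gamma_i-\Gamma_i)^2/16\big),\qquad w=\int e^{-x^2/16}dx=4\sqrt\pi.$$
We claim that
$$\sup_x\mathbb E\psi_i(x+U_i)\le18\cdot2^{-c+(\min(c,T)-\Theta_i)^+}.\tag{8}$$
At a silent coordinate, the left side is at most $w2^{-c-1}$. At a reference, it is at most $\min\{1,(4KA+w)2^{-c-1}\}$. Both bounds imply (8).

At a lattice coordinate, bound $\psi_i$ by the sum of the Gaussians centred on $\Gamma_i-\Gamma_i$. Let $f$ be the density of $U_i+\mathcal N(0,8)$. It is unimodal, so its sum over any coset of $\Delta_i\mathbb Z$ is at most $\|f\|_\infty+1/\Delta_i$. Also, $\Gamma_i-\Gamma_i$ has at most $1+4KA/\Delta_i$ points. The left side of (8) is therefore at most
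$$w\min\big\{2^{-c-1}+2^{-\Theta_i},\ (1+4\cdot2^{T-\Theta_i})2^{-c-1}\big\}.$$
Use the first term if $c\le T$ and the second otherwise. Since $2.5w<18$, this proves (8).

Markov's inequality gives $p_J\le e^{n/2}\,\mathbb E\prod_i\psi_i(\tilde U_i)$. Integrate first over the non-reference coordinates and then over the references. By (8) and $18\sqrt e<30$,
$$\tfrac1n\log p_J\le-c+\Phi^*(c)+\log30+o(1).$$
On the other hand, (6) gives
$$R'_J+|J|=R_J-11|J|\le c-\Phi^*(c)-5.$$
Since $\log30<5$, the expected number of tuples satisfying (7) tends to zero for every $J$. Fix lattices with no such tuple. This proves Theorem 1. ∎

**Proof of the Corollary.** On $[0,T-b]$, convexity gives $(u-\lambda)^+\le u\min(c,T)/(T-b)$. Hence
$$g(\phi)\le b+(T-b)\,\Phi(c)/\min(c,T).$$
So $g(\phi)\ge\beta T$ forces $\Phi(c)\ge\alpha\min(c,T)$, where $\alpha=(\beta T-b)^+/(T-b)$. The profile equal to $\alpha$ on $[0,c)$ and to 1 afterwards is admissible and attains this cost. ∎

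## 6. Proof of Theorem 2

Fixing the sensor data shows that $\mathcal H\subseteq\bar{\mathcal C}(P,B)$. Conversely, take any reliable code sequence for the channel without sensors. We will let the receiver recover and subtract the total sensor signal exactly.

**Spreading.** Let $t$ attain $\rho^*$, and form $m=\lfloor n/t\rfloor$ blocks of length $t$. Given signs $\epsilon_i=\pm1$, let $\mathsf Sv\in\mathbb R^m$ list the block averages of $\epsilon_iv_i$. For random signs, $\mathbb E\|\mathsf Sv\|^2\le\|v\|^2/t^2$. So we can fix signs for which, averaging over messages,
$$\sum_j\mathbb E\|\mathsf SD_j\|\le\frac{\sqrt n}t\sum_j\sqrt{P_j}.$$
Keep only the codewords with $\|\mathsf SD_j\|\le1.01\,\mathbb E\|\mathsf SD_j\|$. By Markov's inequality, at least a fraction $1/101$ of each codebook survives. The rates are asymptotically unchanged, and the error probability grows by a factor of at most $101^d$. Uniformly over the remaining messages, with probability tending to one,
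$$\Big\|\mathsf S\Big(\sum_jD_j+N\Big)\Big\|\le\Delta:=1.02\varrho\sqrt{m/t}.\tag{9}$$

**The lattice.** By Siegel's theorem, some lattice $\Lambda\subset\mathbb R^m$ has no nonzero vector of length at most $2\Delta$ and has covolume twice the volume of that ball. The ball has volume at most $(2\Delta\sqrt{2\pi e/m})^m$. So some translate $\Lambda+z_0$ meets $[-A/2,A/2]^m$ in a set $Z$ with
$$|Z|\ge\tfrac12\big(A\sqrt t/(8.44\varrho)\big)^m.$$
Choose a prime $p\in[2^{n\rho^*},2^{n\rho^*+1}]$. For large $n$, we have $|Z|>p$. Also, distinct points of $Z$ are incongruent modulo $p\Lambda$, because $2p\Delta>A\sqrt m$.

Under a uniformly random homomorphism $\chi:\Lambda\to\mathbb Z_p$, the expected number of ordered colliding pairs in $Z-z_0$ is at most $|Z|+|Z|^2/p$. By Cauchy–Schwarz, some $\chi$ maps $Z-z_0$ onto more than $p/2$ residues. Every residue is then $\chi(z-2z_0)$ for some $z\in Z+Z\subseteq[-A,A]^m$.

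**Coding.** Let $Q=\lfloor K/\sqrt V\rfloor+1$. By hypothesis, $(KQ)^L\le p$ for $L=\lceil\beta n\rceil$ and large $n$. Each sensor divides $[-1,1]$ into $Q$ equal cells and forms the integer whose base-$KQ$ digits are its $L$ cell indices. It picks $z_k\in Z+Z$ representing that residue. It repeats each coordinate of $z_k$ over the corresponding block, with the signs $\epsilon_i$.

Under (9), the point of $\Lambda+2Kz_0$ nearest to $\mathsf SY$ is $\sum_kz_k$. Applying $\chi$ gives all the sums of cell indices, since there are no carries and no wraparound. Using cell midpoints, each source sum has error at most $K/Q<\sqrt V$. After clipping, failure of (9) adds only $o(1)$ to the MSE. Finally, the receiver subtracts the total sensor signal and decodes the messages. ∎

## 7. Proof of Theorem 3

**(a)** We work in nats. Let the $S_k$ be independent and uniform on $[-1,1]^L$, and put $X_k=x_k(S_k)$. Let $Z_k,Z'_k$ be independent standard Gaussian vectors. Define
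$$i_k(\gamma)=\tfrac1nI(X_k;\sqrt\gamma X_k+Z_k),\qquad i=\tfrac1K\sum_ki_k.$$

*Computation forces $i$ to grow.* Let $W_k=\sqrt KX_k+Z_k$. The vector $K^{-1/2}\sum W_k$ is $\sum X_k$ plus standard noise, so the receiver can be simulated from $(W_k)_k$. Let $v_k$ be the per-coordinate minimum MSE of $S_k$ given $W_k$. The pairs $(S_k,W_k)$ are independent, so $\sum v_k\le V$. Also,
$$ni_k(K)\ge I(S_k;W_k)\ge\frac L2\ln\frac2{\pi ev_k}.$$
Jensen's inequality and $i\ge0$ give
$$2i(K)\ge\beta\ln\frac{2K}{\pi eV}.\tag{10}$$

*Communication limits that growth.* Choose a set $G$ of $m$ sensors and fix the data of the others. Put $X=\sum_GX_k$. Reveal $U=(U_k)_{k\in G}$ to the receiver, where $U_k=\sqrt\gamma X_k+Z_k$. By (3),
$$nR_J\le h(X+D_J+N|U)-h(X+N|U)+o(n).$$
By I-MMSE and the Gaussian entropy bound, the first entropy is at most
$$\tfrac n2\ln\Big(2\pi e\Big(1+P_J+2\sum_Gi_k'(\gamma)\Big)\Big).$$
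Write $X+N=m^{-1/2}\sum_G(\sqrt mX_k+Z'_k)$. The summands are independent given $U$. By the entropy power inequality,
$$h(X+N|U)\ge\frac1m\sum_Gh(\sqrt mX_k+Z'_k|U_k)=\frac n2\ln(2\pi e)+\frac nm\sum_G\big(i_k(\gamma+m)-i_k(\gamma)\big).$$
The equality holds because signal-to-noise ratios of independent Gaussian observations add. Averaging over $G$ and using concavity, we obtain, uniformly in $\gamma>0$ and $1\le m\le K$,
$$R_J+i(\gamma+m)-i(\gamma)\le\tfrac12\ln\big(1+P_J+2m\,i'(\gamma)\big)+o(1).\tag{11}$$

*Integration over scales.* Put
$$f(x)=2i(e^x/t),\qquad\Lambda=\ln K,\qquad\ell=\ln(1+t),\qquad\omega=\frac t{1+t}\le\ell.$$
The per-coordinate minimum MSE at signal-to-noise ratio $\gamma$ is at most $1/\gamma$, so $0\le f'\le1$. For $x\in[0,\Lambda]$, apply (11) with $\gamma=e^x/t$ and $m=\lceil e^x\rceil$. Since $1+P_J+\beta t=1+t$,
$$\begin{aligned}2R_J+f(x+\ell)-f(x)&\le\ln\big(1+P_J+tf'(x)+te^{-x}\big)+o(1)\\&\le\ell+\omega\big(f'(x)-\beta+e^{-x}\big)+o(1).\end{aligned}$$
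Let $a=f(\Lambda)-f(0)$. Then
$$\int_0^\Lambda\big(f(x+\ell)-f(x)\big)dx=\int_0^\ell\big(f(\Lambda+y)-f(y)\big)dy\ge\ell a-\ell^2/2.$$
Integrating the previous inequality therefore gives
$$2R_J\Lambda\le(1-\beta)\ell\Lambda+(\ell-\omega)(\beta\Lambda-a)+\ell^2/2+\omega+o(1).\tag{12}$$
The function $y\mapsto f(\Lambda+y)-f(y)$ is 1-Lipschitz, so $a\ge2i(K)-2i(1)-|\ln t|$. By (10) and $2i(1)\le\ln(1+A^2)$,
$$\beta\Lambda-a\le\big(\ln\tfrac{\pi eV}2\big)^++\ln(1+A^2)+|\ln t|.$$
Substituting in (12) and letting $n\to\infty$ gives $2R_J\le(1-\beta+E/\Lambda)\ell$. This is (a).

**(b)** Let $\epsilon=\epsilon_0/\log K$, for a small constant $\epsilon_0>0$, and put $P'=P/(1-\beta+\epsilon)$. Split time into fractions $\beta r$ and $1-\beta r>0$.

In the first part, use (1) with computation rate $\beta_1=(\beta-\epsilon)/(\beta r)<1/r$ and powers $(1-\beta_1)P'$. The MSE is at most $V_0$.

In the second part, use Theorem 2 with computation rate $\epsilon/(1-\beta r)$ and powers $P'\le P/(1-\beta)$. Its hypothesis holds for all large $K$ if $\epsilon_0$ is small enough.

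The overall computation rate is $\beta$ and the average powers are $P$. Thus
$$(1-\beta+\epsilon)\,\mathcal C\big(P/(1-\beta+\epsilon)\big)\subseteq\mathcal H.$$
The function $x\mapsto xC(P_J/x)$ has positive derivative. Together with (a), this proves both claims. ∎

## 8. Proof of Proposition 4

The region $\bar{\mathcal C}$ is the closure of the union of the regions $\{R_J\le I(X_J;X_J+N|W)\text{ for all }J\}$. Here $X_J=\sum_JX_j$, and the scalar inputs $X_j$ meet the constraints and are independent given a time-sharing variable $W$ [17]. Fix such inputs.

Use blocks of lengths $r$ and $r+1$, with mean length tending to $1/\beta$. In each block, every sensor repeats $As$ for one source value $s$. Consider a block of length $b$, and let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp$. It removes the sensor signal.

Give each digital user a vector $X_j^b$ of conditionally i.i.d. inputs, with $W$ constant on the block. By [13], with entropies taken on $\mathbf 1^\perp$,
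$$h\big(\Pi(X_J^b+N)\,|\,W\big)-h(\Pi N)\ge(b-1)\,I(X_J;X_J+N|W).$$
Coding across blocks therefore achieves $1-\beta$ times the chosen region. This holds whether user $j$ sends $X_j^b$ or $\Pi X_j^b$.

For (a), send $\Pi X_j^b$. This at most doubles the peak and multiplies the mean power by at most $1-\beta$. Block averages contain no digital signal, so they give MSE at most $V_0$.

For (b), send $X_j^b$. Decode the messages, subtract the codewords, average each block and clip. As in Section 5.3, clipping absorbs the vanishing decoding error. The outer inclusion was noted in Section 6. ∎
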